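\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{defn*}{Definition}

\newcommand{\Maker}{\textsc{Maker}}
\newcommand{\Breaker}{\textsc{Breaker}}

\title{Component Games on Regular Graphs, Level by Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hod and Naor proved that in the $(1:d-2)$ Maker--Breaker game on the edges of a $d$-regular graph with $n$ vertices, \Breaker{} can keep all of \Maker's components logarithmic in $n$. We give a short, self-contained proof. \Breaker{} divides the graph into levels according to the distance from a few short cycles, and a single count shows that no component of \Maker{} gets more than $2d-2$ vertices of any positive level.

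The resulting bound, $O(d\log n/\log d)$, improves the original one. For every fixed $d$ and large $n$ it is tight up to an absolute constant factor.
\end{abstract}

\section{Introduction}

A Maker--Breaker game is specified by a finite set $X$, the \emph{board}, and a family $\mathcal F$ of subsets of $X$, the \emph{winning sets}. In the $(1:b)$ game the two players move alternately until the board is exhausted. \Maker{} takes one unclaimed element per move, and \Breaker{} takes $b$ of them, or all that remain if there are fewer. The number $b$ is \Breaker's \emph{bias}. \Maker{} is the winner if he ends up owning a whole winning set, and \Breaker{} is the winner if he does not.

This paper concerns the \emph{component game}, in which the board is the edge set of a graph $G$ and \Maker{} wants his edges to form a large connected component. Following~\cite{HN}, we write $s_b^*(G)$ for the largest number of vertices in a component that \Maker, moving first, can guarantee in the $(1:b)$ game. For $d\ge3$, the maximum of $s_b^*(G)$ over all $d$-regular graphs on $n$ vertices is denoted by $s_b^*(n,d)$.

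\subsection{Previous results}

The oldest question here is whether \Maker{} can connect all the vertices. Lehman~\cite{Lehman} answered it for $b=1$ on every graph. On $K_n$ the answer changes at bias $(1+o(1))n/\log n$, by results of Chv\'atal and Erd\H{o}s~\cite{CE} and of Gebauer and Szab\'o~\cite{GS}. Bednarska and \L uczak~\cite{BL} studied smaller components and found a phase transition of $s_b^*(K_n)$ around $b=n$.

Hod and Naor~\cite{HN} located the transition for $d$-regular graphs at $b=d-2$. Short arguments show that with a larger bias \Maker's components have bounded size, while with a smaller bias he builds a component of linear size in the random $d$-regular graph $\mathcal G_{n,d}$. Their main theorem \cite[Theorem~2]{HN} deals with the critical bias:
\begin{equation}\label{eq:HN}
s_{d-2}^*(n,d)\le\alpha_d+\beta_d\log n,\qquad\text{with }\alpha_d=O(d^2)\text{ and }\beta_d=O(d/\log\log d).
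\end{equation}
Its proof has two parts. An extension of the Gallai--Hasse--Roy--Vitaver theorem supplies an orientation with no sinks and no long directed paths, which bounds the height of \Maker's trees. Their width is then bounded by an induction that classifies the trees into types and follows the heights of vertices and edges as trees merge. We know of no other proof of~\eqref{eq:HN}.

Later, Hod, Krivelevich, M\"uller, Naor and Wormald~\cite{HKMNW} showed that on the binomial random graph the transition occurs when the $(b+2)$-core appears.

\subsection{Our results}

We prove~\eqref{eq:HN} in the following sharper form.

\begin{thm}\label{thm:breaker}
Let $G$ be a $d$-regular graph on $n$ vertices, where $d\ge3$, and let $r=\lceil\log_{d-1}n\rceil$. In the $(1:d-2)$ game on $G$, whoever starts, \Breaker{} can ensure that every component of \Maker's graph has at most $(2d-2)(3r+2)$ vertices.
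\end{thm}

\begin{rem*}
Thus \eqref{eq:HN} holds with $\alpha_d=10(d-1)$ and $\beta_d=6(d-1)/\log(d-1)$.
\end{rem*}

The only preparation needed is a consequence of the argument behind the Moore bound.

\begin{lem}\label{lem:cycles}
For $G$ and $r$ as above, there is a family $\mathcal C$ of cycles in $G$, of length at most $2r$ and at pairwise distance at least $3$, such that every vertex is within distance $r+2$ of some member of $\mathcal C$.
\end{lem}

Several ingredients of our proof come from~\cite{HN}. Orienting the graph towards a maximal family of separated short cycles is the first step in the proof of their Lemma~3, and our Lemma~\ref{lem:cycles} is a variant of that step. The first rule of our strategy is theirs. So is the count of free edges for a \emph{reactive} \Breaker, one who always answers at the component \Maker{} has just touched \cite[Claim~8]{HN}. The number $2d-2$ is also their bound on the width. An invariant of the same shape as~\eqref{eq:inv} below is used in \cite[Claim~3.1]{HKMNW}, for components that lie within one layer of the core-peeling process.

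The new point is that \Breaker{} ranks edges by their distance from the cycles, which is fixed in advance, instead of by their position in \Maker's trees. This makes him reactive, for all $i$ at once, on the subgraph formed by the vertices at distance at least $i$ from the cycles. We can then count vertices level by level. Long directed paths do no harm, so the orientation theorem and its colorings are not needed, and neither are types, heights and widths.

The proof of Theorem~\ref{thm:breaker} is contained in Sections~\ref{sec:breaker} and~\ref{sec:cycles}, and uses no outside result. Independently of it, we check in Section~\ref{sec:maker} that $d/\log d$ is the right order for $\beta_d$.

\begin{prop}\label{prop:maker}
For every fixed $d\ge3$, with probability tending to $1$ as $n\to\infty$ with $dn$ even,
\[
s_{d-2}^*(\mathcal G_{n,d})\ge\frac{d\log n}{24\log d}.
\]
\end{prop}

\subsection{Notation}

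Graphs are finite and simple, and logarithms without a base are natural. We write $e(T)$ for the number of edges spanned by a vertex set $T$. An edge is \emph{incident} to $T$ if it has one or both ends in $T$. The oriented edge $(u,v)$ \emph{enters} $v$, its \emph{head}.

An edge is \emph{free} until somebody claims it, and a move of \Breaker{} consists of $b$ \emph{steps} of one edge each. \Maker's graph consists of all the vertices of $G$ and the edges he has claimed so far. We identify components with their vertex sets.

\section{\Maker's strategy}\label{sec:maker}

\Maker{} uses the tree strategy of~\cite{HN}: he picks a vertex and grows a single tree from it, adding one vertex per move for as long as he can. We combine this with a standard first moment estimate.

\begin{proof}[Proof of Proposition~\ref{prop:maker}]
Suppose that the tree stops growing at a vertex set $T$ of size $t$. All $dt-2e(T)$ edges leaving $T$ then belong to \Breaker, who has claimed at most $(d-2)(t-1)$ edges. Hence $e(T)\ge t+j$, where $j=\lceil d/2\rceil-1\ge d/4$.

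To rule this out for small $t$, give each of $n$ vertices $d$ half-edges and match the half-edges uniformly at random. For fixed $d$, the result is a simple graph with probability bounded away from zero, and conditioned on this it is distributed as $\mathcal G_{n,d}$~\cite{Bollobas}. Any $m\le n/2$ given pairs of vertices are all joined with probability at most $\bigl(d^2/(dn-2m)\bigr)^m\le(2d/n)^m$. So, for $t+j\le n/2$, the probability that some $t$ vertices contain $t+j$ joined pairs is at most
\begin{equation}\label{eq:moment}
\binom nt\binom{\binom t2}{t+j}\left(\frac{2d}n\right)^{t+j}
\le\left(\frac{en}t\right)^t\left(\frac{edt}n\right)^{t+j}
=(e^2d)^t\left(\frac{edt}n\right)^j.
\end{equation}
Let $s=j\log n/(2\log(e^2d))$. The sum of~\eqref{eq:moment} over $t\le s$ is at most $s\,(eds/\sqrt n)^j=o(1)$. Hence, with probability tending to $1$, the tree gets more than $s$ vertices. Finally, $s\ge d\log n/(24\log d)$ because $\log(e^2d)\le3\log d$.
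\end{proof}

\begin{rem*}
The same estimate recovers the linear bound of \cite[Theorem~4]{HN} for bias $d-3$. Whoever starts, the tree can then stop only if $dt-2e(T)\le(d-3)t$, that is, if $e(T)\ge t+\lceil t/2\rceil$. For $j=\lceil t/2\rceil$ and $t\le e^{-6}d^{-3}n$, the bound~\eqref{eq:moment} is at most $(e^5d^3t/n)^{t/2}$, and these terms sum to $o(1)$.
\end{rem*}

\section{\Breaker's strategy}\label{sec:breaker}

In this section $G$ and $r$ are as in Theorem~\ref{thm:breaker}. If \Breaker{} starts, his first move is arbitrary.

\subsection{Playing by levels}

Fix a family $\mathcal C$ as in Lemma~\ref{lem:cycles}.

\begin{defn*}
The \emph{level} of a vertex is its distance from the union of the cycles in $\mathcal C$, and the \emph{level} of an edge is the smaller of the levels of its ends. For $0\le i\le r+2$, let $V_i$ be the set of vertices of level $i$, and let $G_i$ be the subgraph induced by the vertices of level at least $i$.
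\end{defn*}

Orient each cycle of $\mathcal C$ cyclically, each edge between two different levels towards the lower one, and all other edges arbitrarily. The level of an edge is now the level of its head. Every vertex has an outgoing edge, either along its cycle or to the level below, so at most $d-1$ edges enter it.

Suppose that \Maker{} has just claimed $(u,v)$, and let $S$ be the component of his graph that now contains this edge. In each of his $d-2$ steps, \Breaker{} follows the first applicable rule:
\begin{enumerate}
\item claim a free edge entering $v$;
\item claim a free edge incident to $S$, of the highest possible level.
\end{enumerate}
If neither rule applies, he claims any free edge.

Let $M_i$ denote the subgraph of \Maker's graph induced by $V(G_i)$.

\begin{claim}\label{clm:connected}
At all times, two vertices of $G_i$ that lie in the same component of \Maker's graph lie in the same component of $M_i$.
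\end{claim}

\begin{proof}
When \Maker{} claims an edge entering $v$, at most $d-2$ other edges enter $v$, and Rule~1 leaves none of them free. So no two of his edges have the same head. Consequently, a path in his graph never traverses an edge forwards and the next edge backwards. The level along such a path is therefore first non-decreasing and then non-increasing, and a path with both ends in $G_i$ stays in $G_i$.
\end{proof}

\subsection{Counting one level at a time}

\begin{prop}\label{prop:level}
For every $i\ge1$, each component of \Maker's graph has at most $2d-2$ vertices in $V_i$.
\end{prop}

\begin{proof}
By Claim~\ref{clm:connected}, it suffices to prove this for the components of $M_i$. For such a component $K$, let $f(K)$ be the number of free edges of $G_i$ incident to $K$. We show by induction that, before each move of \Maker, every $K$ satisfies
\begin{equation}\label{eq:inv}
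f(K)=0\qquad\text{or}\qquad f(K)+|K\cap V_i|\le d.
\end{equation}
Initially $K$ is a single vertex, and \eqref{eq:inv} holds because each vertex of $V_i$ has a neighbor in $V_{i-1}$, outside $G_i$.

While a component is unchanged, its value of $f$ cannot increase. So we need only consider a move in which \Maker{} claims an edge $(u,v)$ of $G_i$ that merges two components $K_1,K_2$ of $M_i$ into one component $K$. This edge was counted by both $f(K_1)$ and $f(K_2)$. Hence both components satisfied the inequality in~\eqref{eq:inv}, and immediately after the move
\begin{equation}\label{eq:merge}
f(K)+|K\cap V_i|\le(d-1)+(d-1)=2d-2.
\end{equation}

As long as $f(K)>0$, each step of \Breaker's reply decreases $f(K)$. Indeed, an edge chosen by Rule~1 has the same level as $(u,v)$, so it lies in $G_i$, and it is incident to $v\in K$. If Rule~1 does not apply, then the edges counted by $f(K)$ are candidates for Rule~2, so the edge chosen has level at least $i$. It thus lies in $G_i$, and its end in $S$ belongs to $K$ by Claim~\ref{clm:connected}. Therefore the reply either brings $f(K)$ to zero or decreases it by $d-2$, and in both cases \eqref{eq:inv} is restored.

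Every component of $M_i$ is a single vertex or was created by a merge, so \eqref{eq:merge} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:breaker}]
Let $S$ be a component of \Maker's graph. If all its vertices lie on one cycle of $\mathcal C$, then $|S|\le2r$. Otherwise, since $S$ is connected, each cycle of $\mathcal C$ that meets $S$ has a neighbor in $S$ outside that cycle. The cycles are at distance at least $3$ from each other, so these neighbors lie in $V_1$ and are distinct. By Proposition~\ref{prop:level}, $S$ meets at most $2d-2$ cycles. Adding the levels $1,\dots,r+2$, we get
\[
|S|\le(2d-2)\cdot2r+(2d-2)(r+2)=(2d-2)(3r+2).\qedhere
\]
\end{proof}

\section{Short cycles}\label{sec:cycles}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
Let $\mathcal C$ be a maximal family of cycles of length at most $2r$ at pairwise distance at least $3$, and let $v$ be any vertex. There are $d(d-1)^{r-1}>n$ non-backtracking walks of length $r$ starting at $v$, so two of them end at the same vertex. In a forest a non-backtracking walk is determined by its ends, so the union of these two walks contains a cycle $C$. This cycle has length at most $2r$, and all its vertices are within distance $r$ of $v$. By maximality, $C$ is within distance $2$ of a member of $\mathcal C$, possibly itself. That member is within distance $r+2$ of $v$.
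\end{proof}

\section{Concluding remarks and open problems}

\paragraph{Bounded degrees.}
Hod and Naor note that their results extend to graphs of maximum degree at most $d$, and so does Theorem~\ref{thm:breaker} (for $n\ge2$). Allow a single vertex of degree less than $d$ to serve as a member of $\mathcal C$. In the proof of Lemma~\ref{lem:cycles}, either such a vertex is within distance $r$ of $v$, or the walks can be counted as before. All in-degrees are still at most $d-1$, so the argument of Section~\ref{sec:breaker} applies unchanged.

\paragraph{The constant.}
Theorem~\ref{thm:breaker} and Proposition~\ref{prop:maker} determine $s_{d-2}^*(n,d)$, for fixed $d$ and large $n$, up to a factor independent of $d$. We have not tried to optimize this factor. Does $s_{d-2}^*(n,d)/\log n$ converge as $n\to\infty$ with $dn$ even, and if so, to what?

\paragraph{Doubly-biased games.}
It is conjectured in~\cite{HN} that \Breaker{} keeps all components sublinear when \Maker{} claims $m$ edges per move and \Breaker{} claims $(d-2)m$. Our proof does not reach this case. For $m\ge2$, \Maker{} can take two edges with the same head in one move, and Claim~\ref{clm:connected} fails.

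\paragraph{Short orientations.}
Our orientation may contain long directed paths inside a level. We therefore bypass the orientation lemma \cite[Lemma~3]{HN} rather than reprove it, and our argument says nothing about the strengthening of that lemma conjectured there.

\end{document}
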